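# Bound states of the discrete fourth Painlevé equation

Claude

*Autonomous unpublished manuscript*

**Abstract**

This paper determines the summable solutions of the discrete fourth Painlevé equation
$$(x_{n+1}+x_n)(x_n+x_{n-1})=\frac{(x_n^2-p^2)(x_n^2-q^2)}{(x_n+z_n)^2-\gamma^2},$$
where $z_n=n+\zeta$ and $p,q,\gamma,\zeta$ are complex constants, with $p,q$ not both zero. Suppose that no $z_n$ equals $\pm\gamma$. We express every regular solution that is absolutely summable as $n\to+\infty$ by Fredholm determinants built from a discrete parabolic cylinder function. We then prove that a bound state (a non-zero regular solution summable in both directions) exists if and only if, up to symmetry, $q=0$, $\operatorname{Re}p>1$ and $p=2\gamma-2N-1$ for an integer $N\ge0$. All bound states are found in closed form, with their connection formula. The same quantisation holds on a finite lattice, where we also obtain a sharp amplitude threshold, the number of nodes and the continuous limit.

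## 1. Introduction

We study the mapping
$$(x_{n+1}+x_n)(x_n+x_{n-1})=\frac{(x_n^2-p^2)(x_n^2-q^2)}{(x_n+z_n)^2-\gamma^2},\qquad z_n=n+\zeta,\tag{1}$$
known as d-PIV. It is due to Ramani, Grammaticos and Hietarinta [1], and is written here in the factorised form of [2] with unit lattice spacing. In the notation of Bassom and Clarkson [3], $p=a+b$ and $q=a-b$. If $Z=\delta z_n$, $w=\delta x_n$, $\gamma=\delta^{-2}$ and $p=2\gamma-\alpha$, then as $\delta\to0$ it becomes the fourth Painlevé equation (PIV)
$$w''=\frac{(w')^2}{2w}+\tfrac32w^3+4Zw^2+2(Z^2-\alpha)w+\frac{\beta}{w},\qquad \beta=-2q^2.\tag{2}$$

The decaying solutions of (2) are well understood. For $\beta=0$ and $\alpha=2\nu+1$, the real solutions that vanish at $+\infty$ are asymptotic to multiples of $D_\nu^2(\sqrt2Z)$. When $\nu$ is a non-negative integer they include *bound states*, which decay at both ends and are expressible through the complementary error function [4]. For other $\nu$ they do not decay at $-\infty$, as the connection formulae of Its and Kapaev [5] and of Xia, Xu and Zhao [6] show. The latter paper also gives a Fredholm determinant for all $\nu$, extending that of Tracy and Widom [7].

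For d-PIV, Bassom and Clarkson [3] found rational solutions and discrete error function solutions. Among these is the analogue of the lowest bound state, given in terms of an unevaluated sum. They asked for analogues of the solutions involving $D_\nu$ with non-integer $\nu$, and for a Lax pair.

Determinants for two of the rational hierarchies were later proposed by Hietarinta and Kajiwara [8]. Equation (1) is now recognised as a special case of the additive equation with symmetry $E_6^{(1)}$ in Sakai's classification [9]. That equation has Lax pairs [10,11] and hypergeometric solutions [12], including determinantal ones [13]. Closest to the present work, Arinkin and Borodin [14] showed that it governs the gap probabilities of the Hahn ensemble.

These papers construct particular solutions. To our knowledge, none decides which solutions of (1) decay, or for which parameters bound states exist. We settle both questions for summable solutions that avoid the singular values $\pm p$ and $\infty$. The main result is Theorem 4. Its key step is a transformation that turns any bound state of (1) into an eigenfunction of a linear difference operator.

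In §2 we give a linear problem suited to a single step of (1). In §3 we find the solutions that decay in one direction, and in §4 we classify the bound states. Real bound states and their continuous limit are treated in §5, and §6 lists what remains open.

## 2. A linear problem for d-PIV

Equation (1) is unchanged if $p$ and $q$ are exchanged, or if $p$, $q$ or $\gamma$ changes sign. We therefore assume that $|p|\ge|q|$, $\operatorname{Re}p\ge0$ and $\operatorname{Re}\gamma\ge0$. We leave aside the case $p=q=0$, so $p\neq0$ throughout. Put
$$\kappa=p+1,\quad M=2\gamma-1,\quad \nu=\tfrac12(M-p),\quad L=\zeta+\mathbb Z,\quad L'=L+\tfrac12.\tag{3}$$
We write $x=x(z)$ for $z\in L$. Subscripts $\pm$ denote values at $z\pm1$ for functions on $L$, and at $z\pm\frac12$ for functions on $L'$. "Summable" always means absolutely summable.

Let $Q=(x+z)^2-\gamma^2$ and $E=Q/(x^2-p^2)$. A *regular solution* is a finite-valued sequence with $x\ne\pm p$ such that
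$$E\,(x+x_+)(x+x_-)=x^2-q^2,\tag{4a}$$
$$E_+(x_++x_{++})-E\,(x+x_-)=x_+-x.\tag{4b}$$
Equation (4a) is (1). Subtracting two consecutive copies of it gives (4b) multiplied by $x+x_+$. Thus (4b) is automatic unless $x+x_+=0$, when it is the usual singularity confinement rule. The reflection $x(z)\mapsto-x(-z)$ preserves (4).

If $q=0$, then by (4a) $Q$ can vanish only when $x=0$ and $z=\pm\gamma$. At any other point (4b) gives $x_-$ as a holomorphic function of $x,x_+,x_{++}$. We call this *continuation to the left*.

Let $\sigma=\operatorname{diag}(1,-1)$, and for $z\in L$, $s\in L'$ define
$$U(z)=\begin{pmatrix}e&f\\ g&e\end{pmatrix},\quad B(z,t)=U(z)-t\sigma,\quad V(s)=\kappa\sigma-\sigma U(s-\tfrac12)-U(s+\tfrac12)\sigma,\tag{5}$$
where $e^2-fg=\gamma^2$ and $f\neq0$. Then $\det B=\gamma^2-t^2$, $V$ is traceless and $(V_+)_{12}=f_+-f$. Consider the system
$$(\gamma-t)\Psi(z+\tfrac12,t+\tfrac12)=B(z,t)\Psi(z-\tfrac12,t-\tfrac12),\qquad \Psi(s+1,y)=\Big(I+\frac{V(s)}{y-s}\Big)\Psi(s-1,y),\tag{6}$$
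which is of the difference type used in [10,14]. Its compatibility condition is
$$B(z+1,t)\,(t-z+V_-)=(t-z+V_+)\,B(z-1,t).\tag{7}$$
The coefficients of $t^2$ and $t$ agree by (5), so it suffices to take $t=z$. With $G=\kappa I-\sigma U\sigma-z\sigma$ we have
$$B(z+1,z)=G-V_+\sigma,\qquad B(z-1,z)=G-\sigma V_-.\tag{8}$$
Hence $U_+\sigma G-G\sigma U_-=GV_--V_+G$, and (7) is equivalent to either of
$$V_+G=GV_-,\qquad (U_+\sigma)G=G(\sigma U_-).\tag{9a,b}$$

We need an elementary fact. Let $X,X'$ be traceless with $X^2=X'^2=r^2I$, and suppose that $(XG)_{12}=(GX')_{12}=cf$. Note that $G_{12}=f$. Let $R$ have rows $\mathbf e_1^T,\mathbf e_1^TX$ and let $R'$ have columns $\mathbf e_2,X'\mathbf e_2$. The determinant of $RGR'$ shows that
$$X_{12}X'_{12}\det G=(c^2-r^2)f^2\tag{10}$$
holds if and only if $(XGX')_{12}=r^2f$, that is, if and only if $R(XG-GX')R'=0$. So $XG=GX'$ implies (10), and the converse holds when $X_{12}X'_{12}\ne0$.

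Multiplication gives $(U_+\sigma G)_{12}=-zf-(V_+G)_{12}$ and
$$(V_+G)_{12}=f_+(\kappa-e+z)-f(e_++z),\qquad (GV_-)_{12}=f(e_--z)-f_-(\kappa-e-z).\tag{11a,b}$$
The sum of (11a) at $z$ and (11b) at $z+1$ is $p(f_+-f)$.

Suppose now that (7) holds with $V^2=q^2I$, and define $x$ by $xf=(V_+G)_{12}$. Then
$$(p+x)f=(p-x_+)f_+,\tag{12}$$
and (10), applied to (9a) and (9b), gives
$$(f_+-f)(f-f_-)\det G=(x^2-q^2)f^2,\qquad -f_+f_-\det G=Qf^2.\tag{13a,b}$$
If $x\neq\pm p$, eliminating $\det G$ and using (12) yields (4a). Since $\det G=\kappa^2-2\kappa e+\gamma^2-z^2$, equation (13b) is the same as
$$2\kappa e=\kappa^2+\gamma^2-z^2+\frac{f^2Q}{f_+f_-}.\tag{14}$$

Let $H$ be the common value in (12), and let $\Delta$ be the left side of (4b). By (12),
$$f^2Q/f_-=fQ-HE(x+x_-),\qquad f_+^2Q_+/f_{++}=f_+Q_++HE_+(x_++x_{++}).$$
Therefore (11a), (12) and (14) alone imply
$$\begin{aligned}2\kappa\big[(V_+G)_{12}-xf\big]&=f_+\big[(\kappa+z)^2-(x_++z+1)^2\big]-f\big[(\kappa+x+z)^2-(z+1)^2\big]-H\Delta\\&=H\,(x_+-x-\Delta).\end{aligned}\tag{15}$$
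This proves (4b).

Conversely, given a regular solution, define $f\ne0$ by (12), $e$ by (14), and $g=(e^2-\gamma^2)/f$. Then (15) gives $(V_+G)_{12}=xf$, and (11) and (12) give $(GV_-)_{12}=xf$. The converse part of the elementary fact now turns (13b) into (9b). By (9a), $V^2=r^2I$ for a constant $r$. Hence (4a) holds with $r$ in place of $q$, and so $r^2=q^2$. We have proved the following.

**Proposition 1.** *If (7) holds with $V^2=q^2I$, then $x=(V_+G)_{12}/f$ satisfies (12), and it is a regular solution provided it avoids $\pm p$. Every regular solution arises in this way, with $f$ and $e$ given by (12) and (14).*

## 3. Discrete parabolic cylinder function solutions

The decaying solutions of PIV are studied in [4] through an equation for $\sqrt w$, and we begin with a discrete version of that substitution. We use the following case of the discrete Levinson theorem [15]. If $r_1,r_2\in\mathbb C$ and $\sum\|R_j\|<\infty$, then for large $j$ the system $\mathbf v_{j+1}=[I+j^{-1}\operatorname{diag}(r_1,r_2)+R_j]\mathbf v_j$ has a basis of solutions $j^{r_i}(\mathbf e_i+o(1))$, $i=1,2$.

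**Lemma 2.** *Let $x$ be a regular solution for large $n$ which is summable as $n\to+\infty$. Then $q=0$. If $x$ is not eventually zero, then $\operatorname{Re}p>1$ and, for some $k\ne0$,*
$$x_n=k(-1)^nn^{-p}\big(1+O(1/n)\big),\qquad x+x_\pm=\pm\frac{p\,x}{z}\big(1+O(1/n)\big).\tag{16a,b}$$
*Two such solutions with the same $k$ coincide for large $n$.*

*Proof.* If $q\neq0$, then $|(x+x_+)(x+x_-)|\sim|pq|^2n^{-2}$, which contradicts summability. So $q=0$.

Let $A_n$ be the square root of $-p^2E$ for which $A_n=z_n\big(1+O(|x_n|^2+n^{-2})\big)$. By (4a) we can choose successively numbers $u_n$ with
$$u_n^2=(-1)^n(x_n+x_{n+1}),\qquad A_nu_{n-1}u_n=(-1)^np\,x_n.\tag{17}$$
If $u_n\neq0$, these relations give
$$A_nu_{n-1}-A_{n+1}u_{n+1}=p\,u_n.\tag{18}$$
If $u_n=0$, then $x_n=x_{n+1}=0$ and (4b) gives $A_n^2u_{n-1}^2=A_{n+1}^2u_{n+1}^2$. The sign of $u_{n+1}$ is then free, and we choose it so that (18) holds.

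Put $\mathbf v_j=j^{(1+p)/2}(u_{2j}+u_{2j-1},\,u_{2j}-u_{2j-1})^T$. Two steps of (18) give
$$\mathbf v_{j+1}=\big[\operatorname{diag}\big(1,(1+1/j)^p\big)+R_j\big]\mathbf v_j,\qquad R_j=O\big(j^{-2}+|x_{2j}|^2+|x_{2j+1}|^2+|x_{2j+2}|^2\big).$$
This system has a basis $\mathbf e_1+o(1)$, $j^p(\mathbf e_2+o(1))$. Since $u$ is square summable and not eventually zero, we must have $\operatorname{Re}p>0$ and $\mathbf v_j\to C\mathbf e_1$ with $C\ne0$. By (17), $x_n\sim k(-1)^nn^{-p}$, where $k$ is a fixed multiple of $C^2$. Summability now gives $\operatorname{Re}p>1$, and so $R_j=O(j^{-2})$. Summing from infinity,
$$\mathbf v_j=C\mathbf e_1-\sum_{i\ge j}\operatorname{diag}\Big(1,\big(\tfrac{j}{i+1}\big)^p\Big)R_i\mathbf v_i=C\mathbf e_1+O(1/j).\tag{19}$$
With (17) this proves (16).

Let $\tilde x$ have the same $k$. Changing the sign of $\tilde u$ if necessary, we may assume it has the same $C$. Put $\varepsilon_j=\sup_{i\ge j}\|\mathbf v_i-\tilde{\mathbf v}_i\|$. From $(-1)^nx_n=\sum_{m\ge n}u_m^2$ we get $x_n-\tilde x_n=O(\varepsilon_j/n)$ for $n\ge2j$. The derivative of $A_n/z_n$ with respect to $x_n$ is $O(1/n)$, so $R_i-\tilde R_i=O(\varepsilon_ji^{-2})$ for $i\geq j$. Then (19) gives $\varepsilon_j=O(\varepsilon_j/j)$, whence $\varepsilon_j=0$ for large $j$. ∎

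To construct these solutions, let
$$\rho(y)=\frac1{\Gamma(\gamma+\frac12+y)\Gamma(\gamma+\frac12-y)},\qquad \omega(t)=\frac1{\Gamma(\gamma+t)\Gamma(\gamma-t)}=(\gamma\pm t)\,\rho(t\pm\tfrac12),\tag{20}$$
$$P_\nu(y)=\sum_{j\ge0}\frac{(-\nu)_j(2\gamma-\nu)_j}{2^j\,j!}\,\ell_{\nu-j}(y),\qquad \ell_r(y)=\frac{\Gamma(y+\gamma+\frac12)}{\Gamma(y+\gamma+\frac12-r)}.\tag{21}$$
The series is $\ell_\nu$ times a ${}_2F_1$ of argument $\frac12$, and $P_\nu$ plays the part of $\mathrm e^{Z^2/2}D_\nu(\sqrt2Z)$. As $y\to+\infty$ in a horizontal strip,
$$P_\nu(y)\sim y^\nu,\qquad \rho(y)=\pi^{-1}\cos\pi(y-\gamma)\,y^{-2\gamma}\big(1+o(1)\big).$$

Put $\phi=P_\nu$, $\chi=\frac14\nu(2\gamma-\nu)P_{\nu-1}$ and $\Phi=(\phi,\chi)^T$. We have $\ell_r(y+1)=\ell_r+r\ell_{r-1}$ and $(y+\gamma+\frac12)\ell_r=\ell_{r+1}+(r+1)\ell_r$. Comparing coefficients of $\ell_{\nu-j}$ gives the contiguous relations
$$(\gamma-t)\Phi(t+\tfrac12)=B_0(t)\Phi(t-\tfrac12),\qquad B_0(t)=U_0-t\sigma,\quad U_0=\begin{pmatrix}\frac12\kappa&2\\-\frac12\nu(2\gamma-\nu)&\frac12\kappa\end{pmatrix}.\tag{22}$$

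Assume that $\operatorname{Re}p>1$ or $\gamma\in L$. In the second case $\rho$ vanishes at all large points of $L'$. For $s\in L'$ let $\Sigma_s=\{s+1,s+3,s+5,\dots\}$. (If $\Phi$ has poles on $L'$, which requires $-\gamma\in L$, we take $s$ to their right.) Define
$$K(y,y')=\frac{\phi(y)\chi(y')-\chi(y)\phi(y')}{y-y'},\tag{23}$$
with the limiting value on the diagonal.

Let $D(s)$ and $\hat D(s)$ be the Fredholm determinants $\det(1-\lambda\,\cdot\,)$ on $\Sigma_s$ of the kernels
$$K(y,y')\rho(y')\qquad\text{and}\qquad[K(y,y')+\phi(y)\phi(y')]\rho(y'),$$
respectively. Both $K$ and $\phi(y)\phi(y')$ are $O(|yy'|^{\operatorname{Re}\nu})$, and $|\rho(y)||y|^{2\operatorname{Re}\nu}$ is summable at $+\infty$. So classical Fredholm theory applies, and $D,\hat D$ are entire in $\lambda$.

**Theorem 3.** *Let $q=0$, and let $\operatorname{Re}p>1$ or $\gamma\in L$. Then*
$$x(z)=p\,\frac{h(z+\frac12)-h(z-\frac12)}{h(z+\frac12)+h(z-\frac12)},\qquad h=\hat D/D,\tag{24}$$
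*satisfies (4) identically in $\lambda$. If $\gamma\notin L$, then*
$$x(z)=\frac{\lambda}{2\pi}\sin\pi(\gamma-z)\,z^{-p}\big(1+o(1)\big)\qquad(n\to+\infty),\tag{25}$$
*and every regular solution summable at $+\infty$ is given for large $n$ by (24), for exactly one $\lambda\in\mathbb C$.*

*Proof.* We use the resolvent of an integrable kernel [16], in the discrete form developed by Borodin [17]. Since $D=\hat D=1$ at $\lambda=0$, we may discard countably many $\lambda$ and assume that $D$, $\hat D$ and $h_++h_-$ never vanish.

Let $F$ solve $F(y)=\Phi(y)+\lambda\sum_{y'\in\Sigma_s}K(y,y')\rho(y')F(y')$ on $\Sigma_s$. With $\Phi^\perp=(\chi,-\phi)$, put
$$Y_s(y)=I+\lambda\sum_{y'\in\Sigma_s}\frac{\rho(y')F(y')\Phi^\perp(y')}{y-y'},\qquad C_s=\lambda\sum_{\Sigma_s}\rho\,F\,\Phi^\perp.\tag{26}$$
By dominated convergence, $Y_s\to I$ as $y\to\infty$ at distance at least $\frac12$ from $\Sigma_s$, and $Y_s=I+C_s/y+o(1/y)$ along vertical lines. The formula for a rank-one perturbation of a determinant gives $(C_s)_{12}=h(s)-1$.

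The vector $Y_s\Phi$ is holomorphic at each $y'\in\Sigma_s$, with value $F(y')$. Let $\Omega(y)=\lambda\rho(y)\Phi(y)\Phi^\perp(y)$, a nilpotent matrix. Then $Y_s(y)[I-\Omega(y)/(y-y')]$ is holomorphic at $y'$, because the residues cancel. Hence $\det Y_s$ is entire, so $\det Y_s=1$ and $C_s$ is traceless.

By (20) and (22), $\Omega(t+\frac12)B_0(t)=B_0(t)\Omega(t-\frac12)$. Consequently, in the two products below all poles cancel, except a simple one at $y=s$ in the second. Liouville's theorem gives
$$Y_{z+1/2}(t+\tfrac12)\,B_0(t)\,Y_{z-1/2}(t-\tfrac12)^{-1}=U(z)-t\sigma,\qquad Y_{s+1}(y)Y_{s-1}(y)^{-1}=I+\frac{V(s)}{y-s},\tag{27}$$
where
$$U(z)=U_0-C_{z+1/2}\,\sigma+\sigma\, C_{z-1/2},\qquad V(s)=C_{s+1}-C_{s-1}.$$
These matrices have the form (5), with $f=h_++h_-$. Equation (27) implies (7), and taking determinants gives $V^2=0$.

Let $x$ be the function supplied by Proposition 1. By (12), the quantity $xf-p(h_+-h_-)$ only changes sign under $z\mapsto z+1$. It tends to zero as $n\to+\infty$, because $C_s$ is $O(|s|^{-\operatorname{Re}p})$ with $\operatorname{Re}p>1$, or is eventually zero. So it vanishes, which is (24). Also $x\neq\pm p$, because $h\neq0$. Thus (4) holds for these $\lambda$, and hence identically.

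For any fixed $\lambda$ and large $s$, the Neumann series gives $h(s)=1-\lambda\sum_{\Sigma_s}\rho\phi^2+O(|s|^{-2\operatorname{Re}p})$. Therefore
$$h_\pm=1\pm\frac{\lambda}{2\pi p}\sin\pi(\gamma-z)\,z^{-p}+o(|z^{-p}|),$$
which gives (25). If $\gamma\notin L$, the constant $k=\lambda\sin\pi(\gamma-\zeta)/2\pi$ takes each complex value once, and Lemma 2 completes the proof. ∎

## 4. Bound states of d-PIV

Let $\Lambda=\{z\in L:\omega(z)\ne0\}$ and $\Lambda'=\{y\in L':\rho(y)\ne0\}$. In general $\Lambda=L$. If $\gamma\in L$, the points $\gamma,\gamma+1,\dots$ are removed, and if $-\gamma\in L$, the points $-\gamma,-\gamma-1,\dots$ are removed.

A *bound state* is a non-zero summable regular solution on $L$ that vanishes outside $\Lambda$. The last condition is empty when $\pm\gamma\notin L$. When $\Lambda$ is finite, it poses the boundary value problem $x(\pm\gamma)=0$.

For integers $j\ge0$ the functions (21) are the monic Krawtchouk polynomials, with generating function
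$$\sum_jP_j(y)\frac{(2t)^j}{j!}=(1+t)^{M/2+y}(1-t)^{M/2-y}.$$
Put $\tau_0=1$ and
$$c_j=\frac{2^{M-1-2j}\,j!}{\Gamma(2\gamma-j)},\qquad J_{ij}(s)=\sum_{y\in\Sigma_s}\rho(y)P_i(y)P_j(y),\qquad \tau_m(s;\xi)=\det\Big[\delta_{ij}-\xi\,\frac{J_{ij}(s)}{c_j}\Big]_{i,j=0}^{m-1}.\tag{28}$$

**Theorem 4.** *Bound states exist if and only if*
$$q=0,\qquad p=2\gamma-2N-1\ \text{ for an integer }N\ge0,$$
*and, when $\Lambda$ is infinite, $\operatorname{Re}p>1$. They are then precisely the sequences*
$$x(z;\xi)=p\,\frac{\tau_{N+1}(z+\frac12)\tau_N(z-\frac12)-\tau_{N+1}(z-\frac12)\tau_N(z+\frac12)}{\tau_{N+1}(z+\frac12)\tau_N(z-\frac12)+\tau_{N+1}(z-\frac12)\tau_N(z+\frac12)},\tag{29}$$
*read as rational functions of $\xi$. Here $\xi$ is any complex number except $0$, $1$ and the countably many values for which some $x(z;\xi)$ is $\pm p$ or $\infty$. Moreover*
$$x(z;\xi)=-x\Big(-z;\frac{\xi}{\xi-1}\Big),\qquad \prod_{z\in L}\frac{p+x(z;\xi)}{p-x(z;\xi)}=\frac1{1-\xi}.\tag{30a,b}$$
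*When $\Lambda=L$, the connection formula is*
$$x\sim\xi\,\frac{\sin\pi(\gamma-z)}{2\pi c_N\,z^{p}}\quad(n\to+\infty),\qquad x\sim\frac{\xi}{1-\xi}\,\frac{\sin\pi(\gamma+z)}{2\pi c_N\,(-z)^{p}}\quad(n\to-\infty).\tag{31}$$

*Proof.* Step 1 shows that (29) gives bound states. Steps 2–5 show that the parameter conditions are necessary, and Step 6 shows that there are no other bound states.

**Step 1: existence.** Assume the parameter conditions, so that $\operatorname{Re}M>2N$. Cauchy's beta integral [18, §5.12] gives the Fourier expansion
$$\sum_{y\in L'}\rho(y)\mathrm e^{\mathrm iy\theta}=\frac{(2\cos\frac12\theta)^M}{\Gamma(M+1)},\qquad|\theta|\le\pi,$$
which may be differentiated $2N$ times. At $\theta=\pi$ it shows that the two cosets of $2\mathbb Z$ in $L'$ have equal moments up to order $2N$. At $\theta=0$ it shows that these moments, divided by $c_0$, are polynomials in $M$ independent of $\zeta$. The classical Krawtchouk orthogonality for integer $M$ [18, §18.19] therefore extends to
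$$\sum_{y\in s+1+2\mathbb Z}\rho P_iP_j=c_j\delta_{ij}\qquad(0\le i,j\le N).\tag{32}$$

For $\nu=N$ the Christoffel–Darboux formula reads $K(y,y')=c_N\sum_{j<N}P_j(y)P_j(y')/c_j$. With $\lambda=\xi/c_N$ we thus have $D=\tau_N$ and $\hat D=\tau_{N+1}$, and (24) becomes (29).

By (32) and parity, $\tau_m(s;\xi)=(1-\xi)^m\tau_m(-s;\xi/(\xi-1))$ for $m\le N+1$. This gives (30a). Together with Theorem 3, it gives (31) and summability at any infinite end of $\Lambda$. It also shows that $h\to1-\xi$ at $-\infty$, while $h\to1$ at $+\infty$. Since $h_+/h_-=(p+x)/(p-x)$, we obtain (30b), and in particular $x\not\equiv0$.

If $\gamma\in L$, then $h(s)=1$ for $s=\gamma-\frac12,\gamma+\frac12,\dots$, and the other end is similar. So $x$ vanishes outside $\Lambda$. Finally, each $x(z;\xi)$ is rational in $\xi$ and vanishes at $\xi=0$, so only countably many $\xi$ are excluded.

**Step 2: the matrices of an arbitrary bound state.** Now let $x$ be any bound state. By Lemma 2, $q=0$. By continuation, $x$ is not eventually zero at an infinite end of $\Lambda$. At such an end Lemma 2 and reflection give $\operatorname{Re}p>1$, $|x|\asymp|z|^{-\operatorname{Re}p}$ and (16b).

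Take $U,V$ from Proposition 1. Using (4a) and (12), we rewrite (14) as
$$2\kappa e=\kappa^2+2x(x+z)+Q\Big[\frac{x+x_-}{p-x}-\frac{x+x_+}{p+x}\Big].$$
Outside $\Lambda$ this gives $e=\frac12\kappa$, and hence $V=0$ outside $\Lambda'$.

At an infinite end the terms of order $xz$ cancel by (16b), so $e=\frac12\kappa+O(x)$. Also $f_+/f=1+O(x/z)$, so $f$ is within $O(x)$ of a non-zero limit. Thus $V=O(x)$. In every case $\sum_s\|V(s)\|<\infty$, and we can scale $f$ so that $U(z)\to U_0$ as $n\to+\infty$.

On $\Lambda$ we have $Q\ne0$, so $G$ is invertible by (13b). By (9a), the matrices $V(s)$, $s\in\Lambda'$, are all similar. They are not zero, for otherwise $f$ would be constant, $x+x_+\equiv0$, and $x$ would not be summable. So they are nilpotent of rank one.

**Step 3: a distinguished solution.** Write $B=B(z+1,z)$, and let $\tilde B$ be its adjugate. By (7) at $t=z$, $B$ maps the image of $V_-$ into that of $V_+$, and it is invertible for $z\in\Lambda$. We can therefore choose non-zero vectors $\Theta(s)\in\operatorname{im}V(s)$, $s\in\Lambda'$, such that for $z\in\Lambda$
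$$(\gamma-z)\Theta_+=B\,\Theta_-,\qquad(\gamma+z)\Theta_-=\tilde B\,\Theta_+.\tag{33a,b}$$

At a finite end one of these persists, with left side zero:

- At $z=\gamma$ we have $V_+=0$, so $BV_-=0$ and (33a) holds.
- At $z=-\gamma$ we have $V_-=0$, so $V_+B=V_+G=GV_-=0$ by (8) and (9a). Then $\operatorname{im}B=\ker V_+=\operatorname{im}V_+$. Since $\tilde BB=0$, (33b) holds.

At an infinite end we claim that $\Theta(y)=O(|y|^{\operatorname{Re}\nu})$. Two steps of (33a) give
$$\Theta(y+2)=\big[I+(2\gamma I-\kappa\sigma)/y+O(y^{-2})\big]\Theta(y).$$
By Levinson's theorem this has a basis $|y|^{\nu}(\mathbf e_1+o(1))$, $|y|^{\nu+\kappa}(\mathbf e_2+o(1))$. So it suffices to show that the ratio $\Theta_2/\Theta_1$ of the components is bounded.

The vector $\Theta_+$ is proportional to the second column of $V_+$. By (11a) and (12), its ratio is
$$\frac{e+e_+-\kappa}{f_+-f}=\frac1f\Big[\kappa-e+z-\frac{x(p-x_+)}{x+x_+}\Big].$$
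By (16b) the last fraction is $z+O(1)$, which proves the claim.

**Step 4: reduction to a linear eigenvalue problem.** For $y\in L'$ define
$$T(y)=\lim_{j\to\infty}\Big(I-\frac{V(y+2j)}{2j}\Big)\cdots\Big(I-\frac{V(y+4)}4\Big)\Big(I-\frac{V(y+2)}2\Big).$$
Then $\det T=1$, and $\|T(y)\|\le\exp\sum_s\|V(s)\|$ for all $y$. This uniform bound is available because $V$ is summable at both ends.

Apply (7) at the points $z+2,z+4,\dots$, always with $t=z$. In the limit this gives
$$B_0(z)\,T_-=T_+\,B(z+1,z).$$
This relation and its adjugate show that $T\Theta=(\psi,\psi^*)^T$ satisfies (33), including the end conditions, with $B_0(z)$ in place of $B$.

Add the first component of (33a) at $z=y+\frac12$ to that of (33b) at $z=y-\frac12$. The terms $\pm2\psi^*(y)$ cancel, leaving
$$(\tfrac12M-y)\psi(y+1)+(\tfrac12M+y)\psi(y-1)=p\,\psi(y),\qquad y\in\Lambda'.\tag{34}$$
Here $\psi=O(|y|^{\operatorname{Re}\nu})$ at each infinite end. Also $\psi\not\equiv0$, since otherwise (33a) would give $\psi^*\equiv0$ as well.

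**Step 5: quantisation.** Put $r=\rho\psi$ on $\Lambda'$ and $r=0$ elsewhere. By (20) and (34), on all of $L'$,
$$(\tfrac12M+y+1)r(y+1)+(\tfrac12M-y+1)r(y-1)=p\,r(y).$$
Let $S(\theta)=\sum r(y)\mathrm e^{\mathrm iy\theta}$. We claim that $S\in C^j(\mathbb R)$ for some integer $j\ge0$ with $j>\operatorname{Re}\nu$.

If $\Lambda$ is finite, this is clear. Otherwise $r=O(|y|^{-1-\operatorname{Re}(\nu+p)})$, so $S\in C^j$ for $0\le j<\operatorname{Re}(\nu+p)$. A suitable $j$ exists because $\operatorname{Re}p>1$ and $\nu+p=\gamma+\frac12(p-1)$ has positive real part.

The recurrence says that $2\sin\theta\,S'=(M\cos\theta-p)S$ in the sense of distributions. Hence
$$S=C_\pm\,|\sin\tfrac12\theta|^{\nu}(\cos\tfrac12\theta)^{\nu+p}\qquad(0<\pm\theta<\pi),$$
where the constants $C_\pm$ are not both zero. The $j$th derivative of this function is unbounded near $\theta=0$ unless $\nu\in\{0,1,\dots,j-1\}$. So $\nu$ is a non-negative integer $N$, and the parameter conditions are necessary.

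**Step 6: completeness.** If $\gamma\notin L$, Theorem 3 gives $\xi_0\in\mathbb C$ such that $x=x(\cdot\,;\xi_0)$ for large $n$.

If $\gamma\in L$, put $y_0=\gamma-\frac12$. Then $\tau_m(y_0)=1$ and
$$\tau_m(y_0-1)=1-\xi\rho(y_0)\sum_{j<m}P_j(y_0)^2/c_j.$$
Since $P_N(y_0)=2^{-N}N!\binom MN\ne0$, the value $x(\gamma-1;\xi)$ is a non-constant Möbius function of $\xi$. It equals $x(\gamma-1)$ at some $\xi_0\in\mathbb C\cup\{\infty\}$.

In both cases, continuation to the left shows that $x(z;\xi)\to x(z)$ as $\xi\to\xi_0$, for every $z$. In particular $\xi_0\ne0$. Since $h_-/h_+=(p-x)/(p+x)$, each $h(s;\xi)$ has a finite non-zero limit $h(s)$. By summability, $h(s)$ in turn has a non-zero limit as $s\to-\infty$. This excludes the two remaining values.

- *The value $\xi_0=\infty$.* For $s$ far to the left, (32) shows that $\tau_N$ and $\tau_{N+1}$ have exact degrees $N$ and $N+1$ in $\xi$. Then $h(s)$ would be infinite.
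- *The value $\xi_0=1$.* If $-\gamma\in L$, then $h(s;\xi)=1-\xi$ far to the left, so $h(s)$ would vanish. Otherwise $\tau_m(s;1)$ is a non-zero constant times the Hankel determinant of the moments $\sum_{\Sigma_{-s}}y^i\rho(y)\sim\pm C(-s)^{i-M}/(M-i)$, where $C\neq0$. The Cauchy determinant $\det[1/(M-i-j)]$ is non-zero, so $|h(s)|\asymp|s|^{-\operatorname{Re}p}\to0$.

This completes the proof. ∎

For $N=0$, formula (29) reduces to
$$x=\frac{\xi\,\omega(z)}{2c_0\big[1-\xi\,I_{1/2}(\gamma+z,\gamma-z)\big]},\qquad I_{1/2}(\gamma+z,\gamma-z)=\frac1{2c_0}\sum_{j\ge0}\rho(z+\tfrac12+j).$$
Here $I_{1/2}$ is the normalised incomplete beta function. The two sides of the second identity have the same differences and vanish at $+\infty$ [18, §8.17]. This is the solution of [3], with its sum evaluated.

The simplest excited state has $\gamma=2$, $L=\mathbb Z$ and $N=p=1$. Its non-zero values are
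$$x(-1)=\frac{3\xi}{8-3\xi},\qquad x(0)=-\frac{\xi}{4-2\xi},\qquad x(1)=\frac{3\xi}{8-5\xi}.$$

## 5. Real bound states and the continuous limit

The bound states of PIV are lost when their amplitude reaches a critical value [4]. We now find the discrete counterpart. Let $M=2\gamma-1$ be a positive integer, let $L=\gamma+\mathbb Z$, and take $q=0$ and $p=M-2N>0$. Then $\Lambda$ is finite and $\rho$ is a multiple of the binomial distribution.

**Theorem 5.** *The real bound states with $|x|<p$ everywhere are exactly those given by (29) with $\xi<1$, $\xi\ne0$. Each satisfies $|x+z|<\gamma$ on $\Lambda$, and can be written there as*
$$p\,x(z)=\xi A(z)\,u(z-\tfrac12)\,u(z+\tfrac12),\qquad A=p\sqrt E>0,$$
*where $u$ is real, $\xi u_+^2=x+x_+$, and $u$ changes sign exactly $N$ times.*

*Proof.* Let $\xi<1$. By (32), $\tau_m$ is a positive multiple of the Gram determinant of $P_0,\dots,P_{m-1}$ for a positive weight on at least $N+1$ points. Hence $h>0$ and $|x|<p$. Conversely, if $x$ is real and $|x|<p$, then (30b) gives $\xi<1$.

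On $\Lambda$, the quantity $Q$ is continuous in $\xi<1$, never zero, and negative at $\xi=0$. So $Q<0$ and $E>0$ there.

By (4a), adjacent non-zero values of $x+x_+$ have the same sign. By (4b), so do two values separated by a zero. Two consecutive zeros on $\Lambda'$ would force $x\equiv0$. By (12), $f$ is therefore monotone. It runs from $2(1-\xi)$ to $2$, so the common sign is that of $\xi$.

Choosing signs as in Lemma 2, we obtain a real $u$ as in the statement which satisfies
$$A(y+\tfrac12)u(y+1)+A(y-\tfrac12)u(y-1)=p\,u(y)\quad(y\in\Lambda'),\qquad A(\pm\gamma)=0.$$
Thus $p$ is an eigenvalue of a Jacobi matrix that depends continuously on $\xi<1$. Its eigenvalues are simple, so the position of $p$ among them is constant.

At $\xi=0$ we have $A^2=\gamma^2-z^2$. This is the symmetrised Sylvester–Kac matrix, with eigenvalues $M,M-2,\dots,-M$. Hence $p$ is always the $(N+1)$th largest eigenvalue, and by Sturm's oscillation theorem $u$ has $N$ sign changes. ∎

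For the continuous limit, fix $N$ and $\xi<1$, and let $M\to\infty$ with $\delta=\gamma^{-1/2}$. Let $\varphi_j$ be the orthonormal Hermite functions. The classical limit from Krawtchouk to Hermite polynomials [18, §18.21], with Stirling's formula, gives
$$\big(\rho(y)/2\delta c_j\big)^{1/2}P_j(y)\to\varphi_j(Z)\qquad(\delta y\to Z),$$
locally uniformly. The tails of the sums are uniformly small, because by (32) the squared norms equal $1$ both before and after the limit. Hence $J_{ij}/\sqrt{c_ic_j}\to\int_Z^\infty\varphi_i\varphi_j$.

The difference quotients also converge. Indeed $P_j$ satisfies (34) with eigenvalue $M-2j$, and summation by parts gives
$$J_{ij}(z-\tfrac12)-J_{ij}(z+\tfrac12)=\omega(z)\,\frac{P_i(z-\frac12)P_j(z+\frac12)+P_j(z-\frac12)P_i(z+\frac12)}{2(M-i-j)}.$$
After division by $\delta\sqrt{c_ic_j}$, the right side tends to $\varphi_i\varphi_j$. It follows from (29) that, locally uniformly as $\delta z\to Z$,
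$$\delta\,x(z;\xi)\to\frac{\mathrm d}{\mathrm dZ}\ln\frac{\mathcal T_{N+1}}{\mathcal T_N},\qquad \mathcal T_m=\det\Big[\delta_{ij}-\xi\int_Z^\infty\varphi_i\varphi_j\Big]_{i,j=0}^{m-1}>0.$$
This is the known determinantal form of the bound state of (2) with $\alpha=2N+1$, $\beta=0$ and $w\sim\xi\varphi_N^2$ at $+\infty$ (cf. [4,6,7]). In this normalisation, the continuous threshold $\xi=1$ and connection factor $1/(1-\xi)$ hold on the lattice with no correction.

## 6. Discussion

We have extended the single bound-state family of [3] to all levels $N$ and proved that the resulting list is complete. We have also obtained exact decaying solutions for discrete parabolic cylinder functions of non-integer order.

On each coset of $2\mathbb Z$ the weight $\rho$ is of Hahn type. At $\xi=1$ on a finite lattice, the determinants (28) are therefore gap probabilities of the kind studied in [14], and the construction in Theorem 3 follows the method of [16,17]. The converse statements rest on different arguments, namely Lemma 2 and the reduction to (34).

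Three questions are not settled here:

1. the classification when $p=q=0$, or when solutions may pass through $\pm p$ or $\infty$;
2. the precise behaviour of (24) as $n\to-\infty$ when $\nu$ is not a non-negative integer, which for PIV is given in [5,6];
3. the corresponding problem for $q\ne0$, where summability is impossible but solutions can decay like $1/z_n$.
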